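\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\frc{{\mathfrak c}}
\newcommand\frg{{\mathfrak g}}
\newcommand\frh{{\mathfrak h}}
\newcommand\fru{{\mathfrak u}}
\newcommand\frz{{\mathfrak z}}
\newcommand\db{{\bar\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}
\title[]{Solvmanifolds with holomorphically trivial canonical bundle in arbitrary dimension}
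\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe, in every dimension, the solvmanifolds with an invariant complex structure and trivial or torsion canonical bundle. Their Lie algebras are obtained from nilpotent Lie algebras with a complex structure by an explicit twist, and the twists are exactly the unimodular solvable Lie groups biholomorphic to $\C^n$. In real dimension six we classify the compact complex manifolds themselves up to finite covering. There are five classes, and for one of them no finite cover is biholomorphic to a solvmanifold with an invariant holomorphic volume form.
\end{abstract}

\section{Introduction}

\noindent By a \emph{complex solvmanifold} we mean a quotient $X=\Gamma\backslash G$ of a simply connected solvable Lie group, possibly nilpotent, by a lattice, together with a left-invariant complex structure $J$. If $G$ is nilpotent, then $X$ has an invariant holomorphic volume form \cite{Sal}. Fino, Otal and Ugarte \cite[Theorem 2.8]{FOU} listed the other unimodular solvable Lie algebras of dimension six that carry such a form. We keep their names $\frg_1,\frg_2^\alpha,\frg_3,\dots,\frg_9$.

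Andrada and Tolcachier \cite{AT} observed that, contrary to \cite[Proposition 2.1]{FOU}, a holomorphic volume form on $X$ need not be invariant. They proved that the Koszul form $\psi$ is closed whenever the canonical bundle $K_X$ is torsion. Tolcachier \cite{To} then determined the six-dimensional strongly unimodular solvable Lie algebras having a complex structure with closed $\psi$. He found one algebra missing from \cite{FOU}, and a solvmanifold with trivial canonical bundle that is not biholomorphic to one with an invariant holomorphic volume form. Both classifications are computer-assisted inspections of the tables of six-dimensional Lie algebras.

In Section~\ref{sec-class} we remove the restriction on the dimension. Theorem~\ref{main} says that $\psi$ is closed if and only if $(\frg,J)$ arises from a nilpotent Lie algebra $\fru$ with a complex structure by changing the bracket to
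$$[x,y]+\varphi(x)y-\varphi(y)x,$$
where the $\varphi(x)$ are commuting semisimple derivations satisfying three explicit conditions. Then $\psi=\tr(J\varphi)$, and this form decides for each lattice whether $K_X$ is trivial. The change of bracket is the classical nilshadow construction (see \cite{DER}), and related modifications of complex solvmanifolds appear in \cite{CFK}. What is new is that $J$ always passes to the nilshadow, and that the $\varphi(x)$ need only be compatible with $J$ in the weak sense of (T3) below.

The same theorem shows that $\psi$ is closed if and only if $(G,J)$ is biholomorphic to $\C^n$. For nilpotent $G$ the existence of this biholomorphism was conjectured by Hasegawa \cite{Has} and proved in \cite{HRSTW}. For solvable $G$, Kanda \cite{Ka} showed that $(G,J)$ may even fail to be Stein, and Cao and Zheng \cite{CZ} decided when it is $\C^n$ for a class of groups with an abelian ideal of codimension two. Like \cite{HRSTW,Ka}, we use Snow's map \cite{Sn}.

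In Section~\ref{sec-six} we apply the theorem in dimension six, without tables or machine computation, and recover along the way the list of \cite{FOU} and the algebra added in \cite{To}. Section~\ref{sec-lattices} describes the lattices. In particular it determines the values of $\alpha$ for which $\frg_2^\alpha$ gives a compact quotient; only some were found in \cite{FOU}. In Section~\ref{sec-threefolds} we classify the threefolds with torsion canonical bundle up to finite covering (Theorem~\ref{threefolds}). It follows that \cite[Proposition 2.1]{FOU} cannot be repaired by passing to a finite cover and changing the group.

Two limits should be stated. The nilpotent pairs $(\fru,J)$ are the input of Theorem~\ref{main}, and we do not classify them. Also, we do not determine all biholomorphisms between members of the same class in Theorem~\ref{threefolds}.

\section{The classification}\label{sec-class}

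\noindent Let $G$ be a simply connected unimodular solvable Lie group of dimension $2n$, with a left-invariant complex structure $J$. Put $\frh=\frg^{0,1}$. Linear maps on $\frg$ are extended complex-linearly to $\frg_\C$. The \emph{weights} of $\frg$ are the characters $\frg\to\C$ occurring in a triangular form of the adjoint representation. We say that $\frg$ is \emph{completely solvable} if they are all real, and of \emph{type I} if they are all imaginary.

Let $G_\C$ be the simply connected group of $\frg_\C$, and $H$ the connected subgroup with Lie algebra $\frh$. Connected subgroups of $G_\C$ are closed and simply connected, and $Y=G_\C/H$ is biholomorphic to $\C^n$ \cite[p.~174]{HO}. Snow's map $G\to Y$, $g\mapsto gH$, is a holomorphic covering onto an open orbit $D\subset Y$ \cite{Sn}.

The Koszul form is $\psi(x)=\tr(J\ad x)$. The projection onto $\frh$ along $\bar\frh$ is $\frac12(1+iJ)$. Hence, if $\sigma\ne0$ is an invariant $(n,0)$-form, unimodularity gives
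\begin{equation}\label{koszul}
\tr(\ad \bar Z|_\frh)=\tfrac i2\,\psi(\bar Z)\quad(\bar Z\in\frh),\qquad\quad d\sigma=\tfrac i2\,\psi\wedge\sigma .
\end{equation}
So $\sigma$ is closed if and only if $\psi=0$. When $\psi$ is closed, let $\chi\colon G_\C\to\C^*$ be the holomorphic character with differential $\frac i2\psi$. It is unitary on $G$. The following lemma is essentially contained in \cite[\S5]{AT}.

\begin{lemma}\label{canonical}
For $m\geq1$, the bundle $K_X^m$ is holomorphically trivial if and only if $\psi$ is closed and $\chi^m(\Gamma)=1$.
\end{lemma}

\begin{proof}
If $K_X^m$ is trivial, then $\psi$ is closed by \cite[\S5]{AT}. If $\psi$ is closed, then $\Omega=\chi^{-1}\sigma$ is holomorphic on $G$ by \eqref{koszul}. The holomorphic sections of $K_X^m$ are the $f\,\Omega^m$ with $f$ holomorphic and $f(\gamma g)=\chi(\gamma)^mf(g)$ for $\gamma\in\Gamma$. Since $|f|$ descends to $X$, the maximum principle makes $f$ constant.
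\end{proof}

\subsection{Twists of nilpotent Lie algebras}

Let $\fru$ be a nilpotent Lie algebra with a complex structure $J$. We consider linear maps $\varphi\colon\fru\to{\rm Der}(\fru)$ such that:
\begin{enumerate}
\item[(T1)] the $\varphi(x)$ are semisimple, traceless, and commute with each other;
\item[(T2)] $\varphi$ vanishes on $[\fru,\fru]$ and on all the vectors $\varphi(x)y$;
\item[(T3)] $\varphi(\bar Z)\,\fru^{0,1}\subset\fru^{0,1}$ for every $\bar Z\in\fru^{0,1}$.
\end{enumerate}
The \emph{twist} $(\fru_\varphi,J)$ is the vector space $\fru$ with the same $J$ and the bracket
$$[x,y]_\varphi=[x,y]+\varphi(x)y-\varphi(y)x .$$
The map $x\mapsto x+\varphi(x)$ identifies $\fru_\varphi$ with a subalgebra of $\fru\rtimes\varphi(\fru)$, so it is a solvable Lie algebra. By (T3), $J$ is integrable on it.

\begin{proposition}\label{twist-closed}
Every twist is unimodular, and its Koszul form is $\psi(x)=\tr(J\varphi(x))$. In particular $\psi$ is closed.
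\end{proposition}

\begin{proof}
We have $\ad_\varphi x=\ad x+\varphi(x)-R_x$, where $R_xy=\varphi(y)x$. Here $\ad x$ is nilpotent, and $R_x^2=0$ by (T2). Thus $\tr\ad_\varphi x=0$. If $x=\bar Z\in\fru^{0,1}$, all three terms preserve $\fru^{0,1}$, so \eqref{koszul} gives
$$\tfrac i2\psi(\bar Z)=\tr(\varphi(\bar Z)|_{\fru^{0,1}})=\tfrac i2\tr(J\varphi(\bar Z)).$$
Two real linear forms that agree on $\fru^{0,1}$ are equal. Finally, $\varphi$ vanishes on $[\fru,\fru]_\varphi$ by (T2).
\end{proof}

The converse is proved in two steps.

\begin{proposition}\label{transitive}
If $\psi$ is closed, then $G_\C=GH$.
\end{proposition}

\begin{proof}
Let $\xi$ span $\Lambda^n\frh$. Define a real-analytic function $\Delta$ on $G_\C$ by
$$\Ad(a)\xi\wedge\overline{\Ad(a)\xi}=\Delta(a)\,\xi\wedge\bar\xi .$$
By \eqref{koszul}, $\Ad(k)\xi=\chi(k)\xi$ for $k\in H$. Since $G$ is unimodular and $|\chi|=1$ on $G$, we get $\Delta(gk)=|\chi(k)|^2=|\chi(gk)|^2$ for $g\in G$ and $k\in H$. The set $GH$ is open, so $\Delta=|\chi|^2$ on all of $G_\C$.

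In particular $\Delta$ has no zeros. Therefore $\frg\cap\Ad(a)\frh=0$ for every $a$, and by dimension every double coset $GaH$ is open. As $G_\C$ is connected, there is only one.
\end{proof}

\begin{proposition}\label{normal-form}
If $G_\C=GH$, then $(\frg,J)$ is a twist. The joint eigenvalues of $\varphi$ are the weights of $\frg$.
\end{proposition}

\begin{proof}
A Cartan subalgebra $\frc$ of $\frg_\C$ gives a decomposition $\frg_\C=\bigoplus\frg_\lambda$ into generalized eigenspaces. It is indexed by the weights, because $\frg_\C=\frc+[\frg_\C,\frg_\C]$. Let $\varphi_\frc(x)$ be the derivation acting on $\frg_\lambda$ as $\lambda(x)$. Note that
\begin{equation}\label{equivariance}
\varphi_{\Ad(a)\frc}(x)=\Ad(a)\,\varphi_\frc(x)\Ad(a)^{-1},\qquad a\in G_\C .
\end{equation}

We first find a Cartan subalgebra $\frc_1$ with $\varphi_{\frc_1}(\frh)\frh\subset\frh$. Choose $x\in\frh$ such that any two weights that agree at $x$ agree on $\frh$. Let $\frg^\mu$ be the generalized eigenspaces of $\ad x$. They are modules over the subalgebra $\frz=\frg^0$, which contains $x$. Let $\frc_1$ be a Cartan subalgebra of $\frz$. A weight vanishing on $\frc_1$ vanishes on $\frz=\frc_1+[\frz,\frz]$, hence at $x$. So the generalized null space of $\frc_1$ in $\frg_\C$ lies in $\frz$ and equals $\frc_1$. Thus $\frc_1$ is a Cartan subalgebra of $\frg_\C$, and $\frg^\mu=\bigoplus_{\lambda(x)=\mu}\frg_\lambda$. Now $\frh=\bigoplus(\frh\cap\frg^\mu)$, and for $y\in\frh$ the operator $\varphi_{\frc_1}(y)$ is scalar on each $\frg^\mu$. Hence it preserves $\frh$.

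Next we make the Cartan subalgebra real. Let $\frc_0$ be the complexification of a Cartan subalgebra of $\frg$. Cartan subalgebras of $\frg_\C$ are conjugate and $G_\C=HG$, so $\frc_1=\Ad(kg)\frc_0$ with $k\in H$ and $g\in G$. Put $\varphi=\varphi_{\Ad(g)\frc_0}$. This map is real. Since $\Ad(k)$ preserves $\frh$, \eqref{equivariance} gives $\varphi(\frh)\frh\subset\frh$.

Let $\fru$ be the space $\frg$ with the bracket $[x,y]-\varphi(x)y+\varphi(y)x$. This bracket takes values in $[\frg,\frg]$, where $\varphi$ vanishes. So $\fru$ is isomorphic to the subalgebra $\{x-\varphi(x)\}$ of $\frg\rtimes\varphi(\frg)$. It is nilpotent, since every weight of $\frg\rtimes\varphi(\frg)$ vanishes on $x-\varphi(x)$. The $\varphi(x)$ are derivations of $\fru$ satisfying (T1) and (T2). The inclusion $\varphi(\frh)\frh\subset\frh$ shows both that $J$ is integrable on $\fru$ and that (T3) holds. By construction $\frg=\fru_\varphi$.
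\end{proof}

\subsection{The universal cover}

If $G_\C=GH$, then Snow's map is a covering of $\C^n$, hence a biholomorphism. For the converse we use three classical facts (see \cite{Hor} for the first two, and \cite{Har} for the third):
\begin{itemize}
\item on a Stein Riemann domain over $\C^n$, minus the logarithm of the boundary distance is plurisubharmonic;
\item on a pseudoconvex open subset of $\C^n$, the same holds for the boundary distance in a fixed complex direction;
\item a continuous function on a ball $B$, whose graph has pseudoconvex complement in $B\times\C$, is holomorphic.
\end{itemize}

\begin{proposition}\label{not-Cn}
If $G_\C\neq GH$, then either $(G,J)$ is not Stein, or it carries a non-constant negative plurisubharmonic function. In both cases it is not biholomorphic to $\C^n$.
\end{proposition}

\begin{proof}
Suppose that $G$ is Stein. Its boundary distance over $Y=\C^n$ is the pull-back of that of $D$, so $D$ is pseudoconvex. Adding to $\frh$ the members of a full flag of ideals of $\frg_\C$, we get subalgebras $\frh=\frh_0\subset\dots\subset\frh_n=\frg_\C$, each of codimension one in the next. The quotients $Y_j=G_\C/H_j$ form a tower of equivariant holomorphic bundles $\pi_j\colon Y_j\to Y_{j+1}$ with fibre $\C$. Let $D_j\subset Y_j$ be the image of $D$, which is an open $G$-orbit.

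Since $D\ne Y$, there is a first $j$ with $D_j\neq\pi_j^{-1}(D_{j+1})$. Then $D$ is the full preimage of $D_j$, so $D_j$ is locally pseudoconvex in $Y_j$. Over a small ball $B\subset D_{j+1}$ write $\pi_j^{-1}(B)=B\times\C$, with coordinates $(y,w)$. The part of $D_j$ over $B$ is pseudoconvex.

The slice of $D_j$ over $y$ is a proper open orbit of the stabilizer $G_y$, which acts on $\C$ by affine maps. A connected non-transitive group of affine maps of $\C$ with an open orbit is conjugate to $\{w\mapsto aw: a\in\C^*\}$ or to $\{w\mapsto aw+b: a>0,\ b\in\R\}$, according as its translations have dimension $0$ or $1$. So the slices are punctured planes, or their components are half-planes. They vary real-analytically with $y$, because $G$ is transitive on $D_{j+1}$.

In the first case the punctures form a complex hypersurface, by Hartogs' theorem. The vector fields induced by $\frg$ are tangent to it, hence so are those induced by $\frg_\C$. This contradicts the transitivity of $G_\C$ on $Y_j$.

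In the second case a component of $D_j$ over $B$ is $\{\delta>0\}$, where
$$\delta(y,w)=\Imag(e^{-i\theta(y)}w)-q(y)$$
is the boundary distance in the $w$-direction. Thus $-\log\delta$ is plurisubharmonic. So is the limit $-\log\Imag(e^{-i\theta}w)$ of $-\log(\delta(y,tw)/t)$ as $t\to+\infty$. Putting $w=e^\zeta$ and $s=\Imag\zeta-\theta(y)\in(0,\pi)$, we find that $-\log\sin s$ is plurisubharmonic. On $\ker\partial s$, which projects onto the tangent space of $B$, its Levi form is $\cot s$ times that of $\theta$. Since $\cot s$ takes both signs, $\theta$ is pluriharmonic.

Write $\theta=\Real h$ with $h$ holomorphic. In the coordinate $w'=e^{-ih}w$ the component becomes $\{\Imag w'>q'(y)\}$. By pseudoconvexity $q'$ is plurisubharmonic, and so is the negative function $v=q'-\Imag w'$. This function is real-affine on the fibres, it vanishes on the boundary lines, and $\partial v/\partial w$ is holomorphic in $y$. These properties do not depend on the trivialization. They determine $v$ up to a positive holomorphic factor, that is, up to a positive constant. As $G$ is simply connected, the pull-backs of these local functions can be rescaled to glue to a non-constant negative plurisubharmonic function on $G$. Liouville's theorem excludes such a function on $\C^n$.
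\end{proof}

Lemma~\ref{canonical} and Propositions~\ref{twist-closed}--\ref{not-Cn} give the general classification.

\begin{theorem}\label{main}
Let $G$ be a simply connected unimodular solvable Lie group of dimension $2n$ with a left-invariant complex structure $J$. The following are equivalent:
\begin{enumerate}
\item[(i)] the Koszul form is closed;
\item[(ii)] $(\frg,J)$ is a twist $(\fru_\varphi,J)$ of a nilpotent Lie algebra with a complex structure;
\item[(iii)] $G_\C=GH$;
\item[(iv)] $(G,J)$ is biholomorphic to $\C^n$.
\end{enumerate}
The pairs $(\frg,J)$ with a non-zero closed $(n,0)$-form are exactly the twists with $\tr(J\varphi)=0$. A complex solvmanifold $\Gamma\backslash G$ has trivial (resp.\ torsion) canonical bundle if and only if $(\frg,J)$ is a twist and the character with differential $\frac i2\tr(J\varphi)$ is trivial (resp.\ has finite image) on $\Gamma$.
\end{theorem}

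Suppose that all the $\varphi(x)$ commute with $J$. Let $U$ be the simply connected group of $\fru$, and let $\Phi\colon U\to{\rm Aut}(U,J)$ integrate $\varphi$. Then
\begin{equation}\label{graph}
G=\{(u,\Phi(u)):u\in U\}\subset U\rtimes{\rm Aut}(U,J)
\end{equation}
acts simply transitively on $(U,J)$, and the orbit map $G\to U$ is a biholomorphism.

We will also use Mostow's theorem that a lattice $\Gamma$ meets the nilradical of $G$ in a lattice \cite[Chapter III]{Rag}. It implies that $\Ad(\gamma)$ has integral characteristic polynomial for $\gamma\in\Gamma$.

\begin{corollary}\label{extreme}
{\rm (a)} If $\frg$ is completely solvable and $\psi$ is closed, then the $\varphi(x)$ commute with $J$ and $\psi=0$.

{\rm (b)} If $\frg$ is of type I, then $\psi$ is closed for every $J$, the $\varphi(x)$ commute with $J$, and $\Gamma\backslash G$ is finitely covered by a complex nilmanifold.
\end{corollary}

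\begin{proof}
In case (b), \eqref{koszul} shows that $\frac i2\psi$ agrees on $\frh$ with a sum of $n$ weights. Both forms are imaginary on $\frg$, so they are equal and $\psi$ is closed.

In both cases the difference of two distinct weights is real or imaginary, so it does not vanish on $\frh$. By (T3), $\frh$ is then the sum of its intersections with the weight spaces. Hence the $\varphi(x)$ commute with $J$. In case (a) their eigenvalues are real, so $\tr(J\varphi)=0$.

In case (b), the elements of $\Phi(\Gamma)$ are semisimple, with integral characteristic polynomial and eigenvalues of modulus one. By Kronecker's theorem they have finite order. So the finitely generated abelian group $\Phi(\Gamma)$ is finite. By \eqref{graph}, $\Gamma\cap\ker\Phi$ is a lattice of $U$ acting by left translations.
\end{proof}

\section{Complex structures in dimension six}\label{sec-six}

\noindent We introduce three families by giving a basis of invariant $(1,0)$-forms.

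\smallskip
\noindent{\bf (F1)} Let $\lambda_1,\lambda_2\colon\C\to\C$ be $\R$-linear, with $\Real\lambda_1=-\Real\lambda_2\not\equiv0$. Let $G=\C\ltimes\C^2$, where $z$ acts on $(\zeta_1,\zeta_2)$ by ${\rm diag}(e^{\lambda_1(z)},e^{\lambda_2(z)})$. With $\alpha_j=e^{-\lambda_j}d\zeta_j$, the basis is
$$dz,\qquad \alpha_1+s_1\,d\bar z,\qquad \alpha_2+c\,\bar\alpha_1+s_2\,d\bar z .$$
Here $c\in\{0,1\}$ and $s_j\in\C$. We require $c=0$ unless $\lambda_2-\bar\lambda_1$ is $\C$-linear, and $s_j=0$ unless $\lambda_j$ is $\C$-linear. Global holomorphic coordinates are $z$ and
\begin{equation}\label{coords}
w_1=\zeta_1+s_1\bar z\,e^{\lambda_1},\qquad w_2=\zeta_2+c\,e^{\lambda_2-\bar\lambda_1}\bar\zeta_1+s_2\bar z\,e^{\lambda_2},
\end{equation}
and $\chi=e^{-\lambda_1-\lambda_2}$. If $\lambda_2=-\lambda_1$, then $\lambda_2-\bar\lambda_1$ is real and non-zero. Therefore
\begin{equation}\label{c-zero}
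\psi=0\ \Longrightarrow\ c=0,\qquad\text{and}\qquad c\,s_1s_2=0\ \text{ in all cases}.
\end{equation}

\noindent{\bf (F2)} Let $G=\C\ltimes(\R^2\times\C)$, where $z=x+iy$ acts on $(t_1,t_2,\zeta)$ by ${\rm diag}(e^x,e^{-x},e^{iy})$. With $\alpha_+=e^{-x}dt_1$, $\alpha_-=e^xdt_2$ and $\eta=e^{-iy}d\zeta$, the basis is
$$dz,\qquad\alpha_++\bar\eta,\qquad\alpha_-+\kappa\eta\qquad(\kappa\in\C\setminus\R).$$
Holomorphic coordinates are $z$, $t_1+e^z\bar\zeta$ and $t_2+\kappa e^{-z}\zeta$, and $\chi=1$.

\smallskip
\noindent{\bf (F3)} For $\beta\in\R$, and with $\rho=\omega^3+\omega^{\bar3}$, the structure equations are
$$d\omega^1=(1+i\beta)\,\omega^1\wedge\rho,\qquad d\omega^2=(-1+i\beta)\,\omega^2\wedge\rho,\qquad d\omega^3=\omega^{1\bar2}+\omega^{2\bar1}.$$
Here $\chi$ has differential $-2i\beta\rho$.

\begin{proposition}\label{families}
The six-dimensional unimodular solvable pairs $(\frg,J)$ with closed Koszul form that are not of type I are exactly those in {\rm(F1)}, {\rm(F2)} and {\rm(F3)}.
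\end{proposition}

\begin{proof}
The listed pairs are twists. Conversely, write $\frg=\fru_\varphi$ as in Proposition~\ref{normal-form}. We use the following observation.

\smallskip
\noindent$(*)$ \emph{Let $N(z)$ be nilpotent endomorphisms of a real plane, depending $\R$-linearly on $z\in\C$. If $\partial N/\partial\bar z$ preserves a non-real complex line, then $N=0$.}
\smallskip

\noindent Indeed, a linear space of nilpotent $2\times2$ matrices has dimension at most one, and the only invariant line of a non-zero real nilpotent matrix is real.

Let $V=\ker\varphi$ and $r=\dim\fru/V\geq1$. The six weights span a space of dimension $r$, their sum is zero, and at least $r$ of them vanish by (T2). Hence $r\le5-r$, so $r\leq2$. Either $\varphi(\frh)=\varphi(\fru)\otimes\C$, or else $r=2$ and $\dim(\frh\cap V_\C)=2$, in which case $V$ is $J$-invariant.

\smallskip
\noindent$\bullet$ \emph{Suppose that $\varphi(\frh)=\varphi(\fru)\otimes\C$.} By (T3) the $\varphi(x)$ commute with $J$. The weights on $\fru^{1,0}$ are $\lambda_1,\lambda_2,0$, with $\rho:=\Real\lambda_1=-\Real\lambda_2\ne0$. Their real parts give a grading $\fru=\fru_+\oplus\fru_-\oplus\fru_0$ by $J$-invariant planes. The plane $\fru_0$ is nilpotent, hence abelian, and it is central by $(*)$ and the integrability of $J$. The only bracket left is $[\fru_+,\fru_-]\subset\fru_0\cap V$.

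If this bracket is zero, we get (F1) with $c=s_1=s_2=0$. Otherwise $r=1$, so $\lambda_1=(1+i\beta)\rho$. Take $(1,0)$-forms $\omega^1,\omega^2,\omega^3$ of weights $\lambda_1,\lambda_2,0$, with $\omega^3+\omega^{\bar3}=\rho$. Since $\rho$ is closed, $d\omega^3$ is imaginary, hence of type $(1,1)$. After rescaling $\omega^1$ we have $d\omega^3=\omega^{1\bar2}+\omega^{2\bar1}$. Invariance under $\varphi$ forces $\lambda_2=-\bar\lambda_1$, and we get (F3).

\smallskip
\noindent$\bullet$ \emph{Suppose that $r=2$ and $JV=V$.} Let $z$ be a complex linear coordinate on $\fru/V$, so that the weights are $\R$-linear functions of $z$. Let $\bar Z\in\frh$ project to $\partial/\partial\bar z$, and let $B$ be the transpose of $\varphi(\bar Z)$. On forms of weight $\lambda$ it acts by $\partial\lambda/\partial\bar z$. Write $\lambda\sim\mu$ if these eigenvalues agree, that is, if $\lambda-\mu$ is $\C$-linear. Distinct real weights are inequivalent, and a non-real weight is inequivalent to its conjugate. The space $E$ of $(1,0)$-forms on $V$ is $B$-invariant, and $V_\C^*=E\oplus\bar E$. We distinguish two subcases.

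\smallskip
(a) \emph{Some real weight has odd multiplicity on $V$.} If all the weights were real, $B$ would separate them and the weight spaces would be $J$-invariant, hence even-dimensional. So the weights on $V$ are $\nu,\nu',\mu,\bar\mu$, with $\nu\neq\nu'$ real and $\mu$ non-real.

Since $E+\bar E=V^*_\C$, some eigenform of $B$ in $E$ has a non-zero component of weight $\nu$. It is not a multiple of a real form, so $\nu\sim\mu$ or $\nu\sim\bar\mu$. The same holds for $\nu'$. We may thus assume that $\nu\sim\bar\mu$ and $\nu'\sim\mu$. The $\C$-linear forms $\nu-\bar\mu$ and $\nu'-\mu$ have opposite non-zero imaginary parts, so we may take them to be $z$ and $-z$. As the weights add up to zero, $\nu=x$, $\nu'=-x$ and $\mu=iy$. After rescaling, $E=\langle\alpha_++\bar\eta,\ \alpha_-+\kappa\eta\rangle$, where $\alpha_\pm$ are real of weights $\pm x$ and $\eta$ has weight $iy$. The condition $E\cap\bar E=0$ says that $\kappa\notin\R$.

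\smallskip
(b) \emph{The weights on $V$ are $\lambda,\bar\lambda,\lambda',\bar\lambda'$.} Then $\Real\lambda=-\Real\lambda'\neq0$, and the real parts split $V_\C^*$ as $P\oplus P'$, with each summand the complexification of a real plane. If $E$ met neither summand, it would be the graph of an isomorphism $P\to P'$ commuting with $B$. Up to exchanging $\lambda'$ and $\bar\lambda'$ we would have $\lambda\sim\lambda'$ and $\bar\lambda\sim\bar\lambda'$, which forces $\lambda=\lambda'$. This is absurd.

So we may assume $E\cap P\ne0$. This intersection, and the projection of $E$ to $P'$, are non-real $B$-invariant lines. They are therefore spanned by forms $\alpha_1,\alpha_2$ of pure weights $\lambda_1,\lambda_2$. After rescaling, $E=\langle\alpha_1,\ \alpha_2+c\bar\alpha_1\rangle$ with $c\in\{0,1\}$. Invariance under $B$ gives $c=0$ or $\lambda_2\sim\bar\lambda_1$.

\smallskip
In both subcases zero is not a weight of $V$. So $\fru=\fru_0\oplus V$, where the zero weight space $\fru_0$ is an abelian plane. No sum of two weights of $V$ is a weight of $V$, so the ideal $V$ is abelian. The plane $\fru_0$ acts nilpotently on each weight space. In (a) these are lines, so the action is trivial. In (b) the transpose of $\ad\bar Z|_V$ preserves $E$, $P$ and $P'$, hence the two non-real lines above, and the action is trivial by $(*)$. Thus $\fru$ is abelian.

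Finally, the $(1,0)$-forms on $\fru$ are spanned by $dz$ and the forms $\xi+s(\xi)\,d\bar z$ with $\xi\in E$, for some linear function $s$ on $E$. Since $B(d\bar z)=0$, condition (T3) says that $s$ vanishes on $B(E)$. In (a) this gives $s=0$, which is (F2). In (b) it gives $s_j\,\partial\lambda_j/\partial\bar z=0$, which is (F1).
\end{proof}

To recover the main theorem of \cite{FOU}, it remains to treat type I with $\psi=0$.

\begin{proposition}\label{typeI}
A non-nilpotent six-dimensional pair of type I with $\psi=0$ has structure equations
$$d\omega^1=i\,\omega^1\wedge\ell+p\,\omega^{3\bar2},\qquad d\omega^2=-i\,\omega^2\wedge\ell,\qquad d\omega^3=a\,\omega^{1\bar1}+b\,\omega^{2\bar2},$$
where $\ell=\omega^3+\omega^{\bar3}$, $p\in\{0,1\}$, $a,b\in\{0,\pm1\}$ and $ap=0$. All these values occur.
\end{proposition}

\begin{proof}
By Corollary~\ref{extreme} and $\tr(J\varphi)=0$, there are $(1,0)$-forms $\omega^1,\omega^2,\omega^3$ of weights $i\ell,-i\ell,0$, with $\ell=\omega^3+\omega^{\bar3}$. We compute in $\fru$. The zero weight space $\fru_0$ is abelian, and $d\omega^3$ is imaginary, of type $(1,1)$ and of weight zero. So $d\omega^3=a\,\omega^{1\bar1}+b\,\omega^{2\bar2}$ with $a,b$ real.

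By integrability, the vectors $Z_3$ and $\bar Z_3$ dual to $\omega^3$ and $\omega^{\bar3}$ act on $\langle\omega^1,\omega^{\bar2}\rangle$ by triangular matrices, one upper and one lower. These matrices are nilpotent and commute. Hence $d\omega^1=p\,\omega^{3\bar2}$ and $d\omega^2=p'\omega^{3\bar1}$ with $pp'=0$. By symmetry we may take $p'=0$. The Jacobi identity is then equivalent to $ap=0$. Rescaling $\omega^1,\omega^2$ and twisting gives the statement.
\end{proof}

For $p=0$ these equations define $\frg_2^0,\frg_4,\frg_6$ and $\frg_7$. For $p=1$ they define $\frg_9$ if $b\neq0$, and the algebra added in \cite{To} if $b=0$. In (F1), the condition $\psi=0$ means $\lambda_2=-\lambda_1$. It gives $\frg_1$, $\frg_2^\alpha$ with $\alpha>0$, or $\frg_8$, according as $\lambda_1$ is real, non-real of rank one, or invertible. The algebra in (F2) is $\frg_3$, and (F3) with $\beta=0$ is $\frg_5$.

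\section{Existence of lattices}\label{sec-lattices}

\noindent Let $G=\C\ltimes V$, with $V=\R^4$, be a group in (F1) or (F2). Put $\rho=\Real\lambda_1$ in the first case and $\rho=\Real z$ in the second.

\begin{lemma}\label{lattices}
The group $G$ has a lattice if and only if $\C$ has a real basis $z_1,z_2$ such that $z_2$ acts trivially on $V$ and $z_1$ acts by a matrix $A$ with integral characteristic polynomial.

Up to conjugation, every lattice has a subgroup of finite index generated by an $A$-invariant lattice $L\subset V$ and two elements $(z_1,v_1)$, $(z_2,v_2)$, with $z_1,z_2$ as above and $v_1,v_2\in\ker(A-1)$.
\end{lemma}

\begin{proof}
A semisimple real matrix with integral characteristic polynomial and determinant one preserves a lattice $L$. So the condition gives the lattice $(\Z z_1+\Z z_2)\ltimes L$.

Conversely, let $\Gamma$ be a lattice. The nilradical $N$ of $G$ is $V$ or, only in (F1), $\R\times V$. In the latter case, the commutators of $\Gamma\cap N$ with an element of $\Gamma$ on which $\rho\ne0$ lie in $V$ and span it. By Mostow's theorem, $L=\Gamma\cap V$ is thus always a lattice in $V$. Hence the image $\Lambda$ of $\Gamma$ in $\C$ is a lattice.

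Only finitely many monic integral quartics have their roots in a given bounded set, so $\rho(\Lambda)$ is discrete. Therefore $\Lambda=\Z z_1+\Z z_2$ with $\rho(z_2)=0$. By Kronecker's theorem $z_2$ acts with finite order, and after passing to finite index it acts trivially.

Choose lifts $(z_j,v_j)\in\Gamma$. The splitting $V=\ker(A-1)\oplus{\rm im}(A-1)$ is rational with respect to $L$. Conjugating by $V$, we arrange that $v_1\in\ker(A-1)$. The commutator of the two lifts is $(A-1)v_2\in L$, so the component of $v_2$ in ${\rm im}(A-1)$ is rational. We remove it by replacing $(z_2,v_2)$ with a suitable power multiplied by an element of $L$.
\end{proof}

Let $\mathcal O$ be the set of rational integers and imaginary quadratic integers. The real characteristic polynomial of ${\rm diag}(\mu,\mu^{-1})$ on $\C^2$ is $(T^2-tT+1)(T^2-\bar tT+1)$, where $t=\mu+\mu^{-1}$. It is integral if and only if $t\in\mathcal O$. Taking $\lambda_1=-\lambda_2=(\alpha+i)\Real z$ in Lemma~\ref{lattices}, we obtain:

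\begin{corollary}
For $\alpha>0$, the simply connected group of $\frg_2^\alpha$ has a lattice if and only if $2\cosh((\alpha+i)u)\in\mathcal O$ for some $u>0$.
\end{corollary}

\section{Threefolds with trivial canonical bundle}\label{sec-threefolds}

\noindent Write $e(z)=e^{2\pi iz}$. Consider the following data:
\begin{itemize}
\item numbers $\tau\in\C$ and $\mu\in\C^*$ with $\Imag\tau>0$, $|\mu|\neq1$ and $\mu+\mu^{-1}\in\mathcal O$;
\item a lattice $L\subset\C^2$ invariant under ${\rm diag}(\mu,\mu^{-1})$;
\item constants $c\in\{0,1\}$ and $s_1,s_2\in\C$ with $c\,s_1s_2=0$;
\item integers $k,m$, such that $e(k\tau)=\mu$ if $(s_1,s_2)\neq(0,0)$, and $e(m\tau)=|\mu|^{-2}$ if $c=1$.
\end{itemize}
They define the quotient of $\C^3$ by the group generated by the maps sending $(z,w_1,w_2)$ to
\begin{equation}\label{model}
\begin{array}{l}
\big(z,\ \ w_1+l_1,\ \ w_2+l_2+c\,e(mz)\,\bar l_1\big),\qquad (l_1,l_2)\in L,\\[4pt]
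\big(z+1,\ \ w_1+s_1e(kz),\ \ w_2+s_2e(-kz)\big),\\[4pt]
\big(z+\tau,\ \ \mu(w_1+s_1\bar\tau e(kz)),\ \ \mu^{-1}(w_2+s_2\bar\tau e(-kz))\big).
\end{array}
\end{equation}
These maps preserve $dz\wedge dw_1\wedge dw_2$.

\begin{proposition}\label{models}
The quotients \eqref{model} are complex solvmanifolds in {\rm(F1)}, and those with $c=0$ can be presented with $\psi=0$. Conversely, every solvmanifold in {\rm(F1)} with torsion canonical bundle is finitely covered by a quotient \eqref{model} with the same $c$.
\end{proposition}

\begin{proof}
We begin with the converse. By Lemmas~\ref{canonical} and~\ref{lattices} we may assume that $\chi(\Gamma)=1$ and $\Gamma=(\Z z_1+\Z z_2)\ltimes L$, since $A-1$ is invertible. Rescale $z$ so that $z_2=1$, and choose the sign of $z_1=\tau$ so that $\Imag\tau>0$. Then $A={\rm diag}(\mu,\mu^{-1})$ with $|\mu|\ne1$, and $\lambda_j(1)\in2\pi i\Z$. Hence, for suitable integers $k$ and $m$,
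\begin{equation}\label{weights}
\lambda_1=2\pi ikz\ \text{ if }s_1\ne0,\qquad\lambda_2=-2\pi ikz\ \text{ if }s_2\neq0,\qquad\lambda_2-\bar\lambda_1=2\pi imz\ \text{ if }c=1 .
\end{equation}
The two values of $k$ agree when $s_1s_2\neq0$, because $\Real(\lambda_1+\lambda_2)=0$. Evaluating at $\tau$ gives the conditions on $k$ and $m$, and $cs_1s_2=0$ by \eqref{c-zero}. In the coordinates \eqref{coords}, left multiplication by $L$, $1$ and $\tau$ is given by \eqref{model}.

Now let the data be given. Relate the weights by $\lambda_2=-\lambda_1$ if $c=0$, and by $\lambda_2=\bar\lambda_1+2\pi imz$ if $c=1$. If some $s_j\ne0$, fix the corresponding $\lambda_j$ by \eqref{weights}. Otherwise put $\lambda_1(1)=0$ and $\lambda_1(\tau)=\log\mu$. In all cases $1$ acts trivially and $\tau$ acts by ${\rm diag}(\mu,\mu^{-1})$, so $\Real\lambda_1=-\Real\lambda_2\neq0$. This defines a member of (F1), and its lattice $(\Z\tau+\Z)\ltimes L$ acts by \eqref{model}.
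\end{proof}

\begin{theorem}\label{threefolds}
A six-dimensional complex solvmanifold has torsion canonical bundle if and only if it has a finite cover biholomorphic to a manifold in one of the following classes:
\begin{enumerate}
\item[(I)] complex nilmanifolds;
\item[(II)] quotients of {\rm(F3)} with $\beta=0$, whose Lie algebra is $\frg_5$;
\item[(III)] quotients of {\rm(F2)}, whose Lie algebra is $\frg_3$;
\item[(IV)] the threefolds \eqref{model} with $c=0$;
\item[(V)] the threefolds \eqref{model} with $c=1$.
\end{enumerate}
Each class is non-empty and consists of complex solvmanifolds with trivial canonical bundle. Manifolds in different classes have no common finite cover.

The manifolds in {\rm(I)--(IV)} can be presented with an invariant holomorphic volume form. No finite cover of a manifold in {\rm(V)} is biholomorphic to a complex solvmanifold with such a form.
\end{theorem}

\begin{proof}
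We have seen that the canonical bundle is trivial in each class, and that $\psi=0$ can be achieved in (I)--(IV). Lattices for $\frg_3$ and $\frg_5$ are given in \cite{FOU}, and Example~\ref{example} covers (IV) and (V). If a finite cover of $X$ has trivial canonical bundle, then $K_X$ is torsion, by taking the norm of a trivializing section.

Conversely, let $K_X$ be torsion, so that $\psi$ is closed and $\chi(\Gamma)$ is finite. If $\frg$ is of type I, Corollary~\ref{extreme} gives (I). Otherwise Proposition~\ref{families} applies. The family (F2) gives (III), and (F1) gives (IV) or (V) by Proposition~\ref{models}. In (F3), realize $G$ as in \eqref{graph}, and regard $\rho$ as a homomorphism $G\to\R$. The pair $(U,J)$ does not depend on $\beta$, and $\chi=e^{-2i\beta\rho}$. So $e^{i\beta\rho}=1$ on a subgroup of finite index of $\Gamma$. This subgroup also lies in the group with $\beta=0$, with the same action on $(U,J)$, and we get (II).

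To separate the classes, let $\Gamma'$ be the fundamental group of a finite cover, chosen inside the subgroup of Lemma~\ref{lattices} in cases (III)--(V). In (I) it is nilpotent. In the other classes an element with $\rho\neq0$ acts non-unipotently, so the largest nilpotent normal subgroup is $\Gamma'\cap\ker\rho\ne\Gamma'$. In (II) this is a lattice in the five-dimensional Heisenberg group. In (III)--(V) it is $\Z^5$, and an element outside it acts on it with exactly one eigenvalue of modulus greater than $1$ in (III), and exactly two in (IV) and (V).

It remains to separate (IV) from (V). Let $X'$ be a finite cover of \eqref{model}, and put $L'=\Gamma'\cap V$. Since no eigenvalue of $A$ is a root of unity, $H^1(X',\C)$ is spanned by $dz$ and $d\bar z$. A closed holomorphic $1$-form is therefore $a\,dz+b\,d\bar z+df$, with $\db f=-b\,d\bar z$. Then $f$ is pluriharmonic, hence constant, and $b=0$. So the foliation $dz=0$ depends only on the complex manifold $X'$. Its leaves are the tori $V/L'$ with $(1,0)$-forms
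$$d\zeta_1,\qquad d\zeta_2+c\,e(mz)\,d\bar\zeta_1 .$$
If $c=0$, they are all isomorphic. If $c=1$, then $m\neq0$, and we obtain uncountably many distinct complex structures on $V$. Two of them give isomorphic tori only if they are related by the countable group ${\rm GL}(L')$. So the leaves are not all isomorphic.

Finally, by \eqref{c-zero} and the second paragraph of this proof, a solvmanifold with $\psi=0$ has a finite cover in (I)--(IV). It therefore cannot be a finite cover of a manifold in (V).
\end{proof}

\begin{example}\label{example}
Let $\mu=\frac{3+\sqrt5}2$, $\tau=\frac i\pi\log\mu$, $m=1$ and $s_1=s_2=0$. Take
$$L=\{(a+ib,\ a'+ib'):a,b\in\Z[\mu]\},$$
where the prime denotes Galois conjugation. Then $c=0$ gives a manifold in (IV), and $c=1$ gives one in (V). The latter has $\lambda_1=\pi y$ and $\lambda_2=-\pi y+2\pi ix$, where $z=x+iy$.

Letting $c$ vary in $\C$ exhibits the second manifold as a deformation of the first. Deformations of this kind go back to Nakamura \cite{Nak}. The point here is that they are solvmanifolds for a different group.
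\end{example}

\begin{remark}
Class (V) has the least possible dimension, since an aspherical complex surface with torsion canonical bundle is finitely covered by a torus or a primary Kodaira surface.

On the other hand, invariance can always be restored by adding one complex dimension. Let $X=\Gamma\backslash G$ have trivial canonical bundle, and let $G$ act on $\C$, with coordinate $w$, through $\chi$. Since $\chi(\Gamma)=1$, the product of $X$ with any elliptic curve is a quotient of $G\ltimes_\chi\C$. The form $\sigma\wedge\chi^{-1}dw$ on this group is invariant, and it is closed by \eqref{koszul}.
\end{remark}

\end{document}
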